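\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\bf Isospectral pencils and the integrability of geodesic flows
on suborbits of adjoint orbits}
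\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\tilde G$ be a symmetric subgroup of a compact connected Lie group $G$,
and let $a$ lie in the $(-1)$-eigenspace of the involution. We prove that the
invariant polynomials of $G$, shifted by $a$, always give a complete involutive
set of invariant functions on the tangent bundle of the suborbit
$\Ad(\tilde G)(a)$. Hence the geodesic flow of the normal metric is completely
integrable. Mykytyuk obtained this under an algebraic condition, which he
verified for $SO(n)/\bigl(SO(n_1)\times\cdots\times SO(n_p)\bigr)$. Our proof
needs no condition and has no cases. It shows that the Kirillov form of an
isospectral family of matrix pencils is a rational function of the spectral
parameter which has no poles and vanishes at infinity.
\end{abstract}

\section*{Introduction}

Consider a homogeneous space of a compact Lie group with a normal metric, that
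is, a metric coming from a bi-invariant one. Its geodesic flow is integrable in
the noncommutative sense~\cite{BJ01}. To obtain Liouville integrability with
integrals polynomial in momenta, one needs a complete involutive set of
invariant polynomials on the tangent bundle. For the adjoint orbit $G/K$ of an
element $a$, such a set is provided by the shifted invariants $h(x+\lambda a)$
of Manakov, Mishchenko and Fomenko~\cite{Ma76,MF78}. This was proved by
Bolsinov and Jovanovi\'c~\cite{BJ04} and by Mykytyuk and Panasyuk~\cite{MP04}.
We study the same functions on the suborbit $\tilde G/\tilde K$ through $a$,
where $\tilde G$ is the symmetric subgroup of an involution $\sigma$ and
$\sigma(a)=-a$.

The basic example is $SO(n)/\bigl(SO(n_1)\times\cdots\times SO(n_p)\bigr)$.
Completeness for this space was stated by Dragovi\'c, Gaji\'c and
Jovanovi\'c~\cite{DGJ09}, whose argument had a gap. Mykytyuk proved
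completeness for every suborbit on which a certain bi-Poisson structure of
$T(G/K)$ has a Kronecker point~\cite[Theorem~2.6]{My14}. He then showed that
the basic example has such a point~\cite[Theorem~2.12]{My14}. His proof uses
Bolsinov's criterion~\cite{Bol91}, results of~\cite{MP04}, a reduction to a
centralizer, an auxiliary moment map, Kostant's description of regular
elements, and a case analysis of generic stabilizers. Dragovi\'c, Gaji\'c and
Jovanovi\'c later gave a short direct computation for the basic
example~\cite{DGJ17}. It requires an assumption on $n_1,\dots,n_p$ which
excludes, for instance, $(3,3,3)$.

We prove both theorems of Mykytyuk by one argument, which also shows that the
Kronecker condition can be dropped (Theorems~\ref{th.main} and~\ref{th.so}).
Instead of counting independent integrals, we show that their level sets are
isotropic. On a level set the spectrum of the matrix $x+\lambda a$ is fixed for
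every $\lambda$. So each $\lambda$ gives a 2-form on the level set, the
pull-back of the Kirillov form of the orbit of $x+\lambda a$. The key fact is
the following (Proposition~\ref{pr.pencil}).\vskip4pt

\parbox{.9\textwidth}{This form is rational in $\lambda$. It has no poles,
because a matrix of power series with power series eigenvalues can be
triangularized without denominators. It vanishes at $\lambda=\infty$, because
$x$ is tangent to the orbit of $a$. Therefore it is zero.}\vskip4pt

The idea of deriving isotropy from a triangular form that extends over every
point of a curve is taken from Ginzburg's proof~\cite{Gi01} of the theorem of
Laumon and Faltings on the global nilpotent cone; see~\cite{BKV} for the
parahoric version. The study of a 2-form built from the eigenvectors of a Lax
matrix through its poles in the spectral parameter is familiar from Krichever
and Phong~\cite{KP97}. We use no results of these papers. The auxiliary
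Lemmas~\ref{le.union} and~\ref{le.inv} are known, and we include their short
proofs. Apart from these we need only Puiseux's theorem and the general facts
about homogeneous spaces recalled in Section~\ref{s.1}.

\section{Definitions, notation, and standard facts}\label{s.1}

Manifolds and functions are real analytic. For a connected symplectic manifold
$P$, let $\cE(P)$ be its Poisson algebra of functions.

\begin{definition}
A subset $\cF$ of a Poisson subalgebra $\mathcal B\subset\cE(P)$ is
{\it complete involutive in $\mathcal B$} if, at every point of an open dense
subset of $P$, the Hamiltonian vectors of $\cF$ span a maximal isotropic
subspace of the space spanned by the Hamiltonian vectors of $\mathcal B$.
\end{definition}

A Hamiltonian flow is {\it completely integrable} if it has a set of integrals
that is complete involutive in $\cE(P)$.

Let $\tilde G$ be a compact connected Lie group with an invariant scalar
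product $\langle\cdot,\cdot\rangle$ on its Lie algebra $\tilde\fg$. Let
$\tilde K$ be a closed subgroup and $\tilde\fg=\tilde\fk\oplus\tilde\fm$ the
orthogonal decomposition. The normal metric identifies
$P=T(\tilde G/\tilde K)$ with the cotangent bundle, and so makes it symplectic.
Let $J:P\to\tilde\fg^*$ be the moment map. Denote by $\cA$ the algebra of
$\tilde G$-invariant functions on $P$, and put
$\cC=\{h\circ J: h\in\cE(\tilde\fg^*)\}$. By Noether's theorem,
$\{\cA,\cC\}=0$. We recall two facts.

(a) Restriction to the tangent space $\tilde\fm$ at the base point identifies
$\cA$ with the algebra of $\Ad(\tilde K)$-invariant functions on $\tilde\fm$.
The gradient $\nabla f(x)$ of such a function lies in
\[
\tilde\fm(x)=\{y\in\tilde\fm:[x,y]\in\tilde\fm\},
\]
and the Poisson bracket is given by Thimm's formula~\cite{Th81}
\begin{equation}\label{eq.br}
\{f_1,f_2\}(x)=B_x\bigl(\nabla f_1(x),\nabla f_2(x)\bigr),\qquad
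B_x(y_1,y_2)=-\langle x,[y_1,y_2]\rangle .
\end{equation}
Thus $\cF\subset\cA$ is complete involutive in $\cA$ as soon as its gradients
span a maximal $B_x$-isotropic subspace of $\tilde\fm(x)$ for all $x$ in an
open dense subset of $\tilde\fm$.

(b) The algebra $\cC$ contains a complete involutive subset formed by
polynomials in $J$~\cite{Br86,My83}. We use this only to know that the set
$\cH$ below exists.

\begin{lemma}[\cite{BJ01}]\label{le.union}
If $\cH$ is complete involutive in $\cC$ and $\cF$ is complete involutive in
$\cA$, then $\cH\cup\cF$ is complete involutive in $\cE(P)$.
\end{lemma}

\begin{proof}
At a generic point the Hamiltonian vectors of $\cC$ span the tangent space $S$
to the $\tilde G$-orbit. Since $\tilde G$ is compact, those of $\cA$ span its
skew-orthogonal complement $S^\angle$. Let $W_1\subset S$ and
$W_2\subset S^\angle$ be the maximal isotropic subspaces given by $\cH$ and
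$\cF$. Both contain $S\cap S^\angle$, and $W_1+W_2$ is isotropic. A vector $v$
skew-orthogonal to $W_1+W_2$ therefore lies in
$(S\cap S^\angle)^\angle=S+S^\angle$. Write $v=v_1+v_2$ accordingly. Then $v_i$
is skew-orthogonal to $W_i$, so $v_i\in W_i$. Hence $W_1+W_2$ is Lagrangian.
\end{proof}

\section{Integrability of the geodesic flows}\label{s.2}

\subsection{Suborbits and shifted invariants}\label{ss.2.1}

Let $G$ be a compact connected Lie group and $\langle\cdot,\cdot\rangle$ an
invariant scalar product on its Lie algebra $\fg$. Let $\sigma$ be an
involutive automorphism of $\fg$ preserving this product, and let
$\tilde G\subset G$ be a closed connected subgroup whose Lie algebra
$\tilde\fg$ is the fixed algebra of $\sigma$.

Fix $a\in\fg$ with $\sigma(a)=-a$. Its stabilizer $K\subset G$ is connected,
with Lie algebra $\fk=\ker\ad a$. The operator $\ad a$ is invertible on
$\fm=\fk^\bot=[a,\fg]$, and we write $\ad_a^{-1}$ for its inverse there. Both
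$\fk$ and $\fm$ are $\sigma$-stable. Let $\tilde K$ be $\tilde G\cap K$, or any
open subgroup of it. Then $\tilde\fm=\fm\cap\tilde\fg$.

Let $I(\fg)$ be the algebra of $\Ad(G)$-invariant polynomials on $\fg$. Since
$\tilde K$ fixes $a$, the set
\[
\cF=\{h^\lambda: h\in I(\fg),\ \lambda\in\bbR\},\qquad
h^\lambda(x)=h(x+\lambda a),\quad x\in\tilde\fm,
\]
is contained in $\cA$.

Let $b$ be an element of the center of $\fk$ with $\sigma(b)=-b$. The operator
$\varphi=\ad_a^{-1}\circ\ad b$ on $\fm$ is symmetric and commutes with $\sigma$
and $\Ad(K)$. Hence
\[
H_{a,b}(x)=\tfrac12\langle x,\varphi x\rangle,\qquad x\in\tilde\fm,
\]
belongs to $\cA$, and $\nabla H_{a,b}(x)=\varphi x$. The function $H_{a,a}$ is
the Hamiltonian of the geodesic flow of the normal metric.

\begin{lemma}[\cite{MF78,DGJ09}]\label{le.inv}
The functions in $\cF$ commute with each other and with $H_{a,b}$.
\end{lemma}

\begin{proof}
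Let $x\in\tilde\fm$. Suppose that $u,v\in\fg$ commute with $x+\lambda a$ and
$x+\nu a$ respectively, where $\lambda\ne\nu$. Then $[u,v]$ is orthogonal to
both of these elements, hence to $x$. Moreover, $[x,u]=-\lambda[a,u]\in\fm$ and
$[x,\fk]\subset\fm$. So the $\fm$-component $u_\fm$ satisfies
$[x,u_\fm]\in\fm$, and likewise for $v$. It follows that
\begin{equation}\label{eq.inv}
\langle x,[u_\fm,v_\fm]\rangle=\langle x,[u,v]\rangle=0 .
\end{equation}

Now let $u$ be the gradient of $h\in I(\fg)$ at $x+\lambda a$. Then $u$
commutes with $x+\lambda a$, the element $\sigma u$ commutes with
$x-\lambda a$, and $\nabla h^\lambda(x)=\frac12(u+\sigma u)_\fm$.
By~\eqref{eq.br} and~\eqref{eq.inv}, $\{h_1^\lambda,h_2^\nu\}=0$ for
$\lambda\ne\pm\nu$, and by continuity for all $\lambda,\nu$.

Finally, $[x,\varphi x]\in\tilde\fm$ by~(a), and $[a,\varphi x]=[b,x]$.
Therefore
\[
\{h^\lambda,H_{a,b}\}(x)=\langle[x,\varphi x],u\rangle
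=\langle[x+\lambda a,\ \varphi x+\lambda b],u\rangle=0 .\qedhere
\]
\end{proof}

\subsection{The Kirillov form of an isospectral pencil}\label{ss.2.2}

This subsection deals only with matrices. Let $R$ be a commutative
$\bbC$-algebra with two $\bbC$-linear derivations $\partial_1,\partial_2$.
Elements killed by both are called constants.

Call a square matrix $L$ over $R$ {\it admissible} if
$\prod_{k=1}^m(L-\mu_k)=0$ for some constants $\mu_k\in R$ whose pairwise
differences are invertible. The model is a two-parameter family of
diagonalizable matrices with fixed spectrum. For such $L$ put
\begin{equation}\label{eq.z}
P_k=\prod_{l\ne k}\frac{L-\mu_l}{\mu_k-\mu_l},\qquad
z_i=\sum_k(\partial_iP_k)P_k .
\end{equation}
We have $\sum_kP_k=1$, $P_k^2=P_k$ and $LP_k=P_kL=\mu_kP_k$. Differentiating
$LP_k=\mu_kP_k$, multiplying by $P_k$ on the right and summing over $k$ gives
the classical formula (cf.~\cite[Ch.~II, \S4]{Ka66})
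\begin{equation}\label{eq.lax}
\partial_iL=[z_i,L],\qquad i=1,2 .
\end{equation}
The {\it Kirillov form} of $L$ is the element
\begin{equation}\label{eq.om}
\omega(L)=\tr\bigl(L[z_1,z_2]\bigr)=\tr(z_1\,\partial_2L)
=-\tr(z_2\,\partial_1L)
\end{equation}
of $R$. The last two expressions show that any solutions $z_1,z_2$
of~\eqref{eq.lax} give the same value.

\begin{lemma}\label{le.tri}
Let $L$ be admissible and let $g$ be an invertible matrix over $R$ such that
$T=g^{-1}Lg$ is upper triangular. Put $\eta_i=g^{-1}\partial_ig$. Then
\begin{equation}\label{eq.tri}
\omega(L)=\tr\bigl(T[\eta_1,\eta_2]+\eta_1\,\partial_2T
-\eta_2\,\partial_1T\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $T$ is admissible. Applied to $T$, formula~\eqref{eq.z} gives
\emph{upper triangular} matrices $u_i$ with $\partial_iT=[u_i,T]$. In
particular, $\tr(T[u_1,u_2])=0$. Since
$\partial_iL=g[u_i+\eta_i,T]g^{-1}$, we have
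$\omega(L)=\tr(T[u_1+\eta_1,u_2+\eta_2])$. Expanding the commutator
gives~\eqref{eq.tri}.
\end{proof}

The point of~\eqref{eq.tri} is that, unlike~\eqref{eq.z}, it does not divide by
differences of eigenvalues. Let $\bbF\supset\bbC$ be a field with two
$\bbC$-linear derivations. Extend them coefficientwise to the power series ring
$\bbF[[t]]$, to its quotients $\bbF[[t]]/(t^r)$, and to its field of fractions
$\bbF((t))$.

\begin{lemma}\label{le.reg}
Let $L$ be a matrix over $\bbF[[t]]$ with $\prod_k(L-\mu_k)=0$ for some
distinct $\mu_k\in\bbC[[t]]$, so that $L$ is admissible over $\bbF((t))$. Then
$\omega(L)\in\bbF[[t]]$. If the reduction $\bar L$ of $L$ modulo $t^r$ is
admissible over $\bbF[[t]]/(t^r)$, then $\omega(L)$ reduces to
$\omega(\bar L)$.
\end{lemma}

\begin{proof}
One of the matrices $L-\mu_k$ is singular, so $L$ has an eigenvector over
$\bbF((t))$. After multiplication by a power of $t$, this vector has entries in
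$\bbF[[t]]$ and is nonzero modulo $t$. It is then the first vector of a basis
over $\bbF[[t]]$. Passing to the quotient by this vector and using induction on
the size, we find $g$, invertible over $\bbF[[t]]$, with $g^{-1}Lg$ upper
triangular. Now the right-hand side of~\eqref{eq.tri} lies in $\bbF[[t]]$. By
Lemma~\ref{le.tri} applied to $\bar L$ and $\bar g$, its reduction is
$\omega(\bar L)$.
\end{proof}

Now let $\partial_1,\partial_2$ be the partial derivatives on an open disc
$D\subset\bbR^2$ centered at $0$.

\begin{proposition}\label{pr.pencil}
Let $A$ be a skew-Hermitian matrix and $Z$ an analytic matrix function on $D$
such that $X=[Z,A]$ is skew-Hermitian. Assume that for every $\lambda\in\bbR$
the characteristic polynomial of $X(s)+\lambda A$ does not depend on $s\in D$.
Then $\omega(X)=0$. Consequently, if $\partial_1X(0)=[Y,X(0)]$ for a matrix
$Y$, then $\tr\bigl(Y\,\partial_2X(0)\bigr)=0$.
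\end{proposition}

\begin{proof}
Let $\bbF$ be the field of fractions of the ring of complex-valued analytic
functions on $D$. Both $X$ and $A$ are diagonalizable with constant spectrum,
hence admissible over $\bbF$.

\emph{Rationality.}
Put $L=X+\lambda A$. Let $p(\lambda,\mu)$, monic in $\mu$, be the product of
the distinct irreducible factors of $\det(\mu-L)\in\bbC[\lambda,\mu]$. For real
$\lambda$ the matrix $L$ is diagonalizable, so $p(\lambda,L)=0$. This identity
is polynomial in $\lambda$, hence holds for an indeterminate $\lambda$.

The roots $\mu_1,\dots,\mu_m$ of $p$ in its splitting field $E$ over
$\bbC(\lambda)$ are distinct. So $L$ is admissible over $\bbF\otimes_\bbC E$,
with the derivations acting on the first factor. The matrices $z_i$
in~\eqref{eq.z} are symmetric in the roots, so their entries lie in
$\bbF\otimes_\bbC\bbC(\lambda)$. Thus
\[
w(\lambda)=\omega(X+\lambda A)
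\]
is a rational function of $\lambda$ over $\bbF$ with denominator in
$\bbC[\lambda]$. The substitutions for $\lambda$ made below
preserve~\eqref{eq.lax}, and so they commute with taking $\omega$.

\emph{Finite points.}
Let $\lambda_0\in\bbC$. By Puiseux's theorem there is $e\geqslant1$ such that,
after the substitution $\lambda=\lambda_0+t^e$, all $\mu_k$ lie in $\bbC[[t]]$.
Lemma~\ref{le.reg} gives $w(\lambda_0+t^e)\in\bbF[[t]]$, so $w$ has no pole at
$\lambda_0$. Hence $w$ is a polynomial. The same lemma with $\lambda_0=0$ and
$r=1$ gives $w(0)=\omega(X)$.

\emph{The point at infinity.}
Substitute $\lambda=t^{-e}$ and put $M=t^eL=A+t^eX$. Then
$\omega(M)=t^ew(t^{-e})$. The $t^e\mu_k$ are the eigenvalues of $A+t^eX(0)$, so
they lie in $\bbC[[t]]$ for a suitable $e$, again by Puiseux's theorem. Since
$X=[Z,A]$, the reduction of $M$ modulo $t^{2e}$ is
\[
\bar M=(1+t^eZ)\,A\,(1+t^eZ)^{-1}.
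\]
This matrix is admissible, and $\partial_i\bar M=[t^e\partial_iZ,\bar M]$.
By~\eqref{eq.om}, $\omega(\bar M)$ is a multiple of $t^{2e}$, that is, zero.
Lemma~\ref{le.reg} with $r=2e$ now gives $w(t^{-e})\in t^e\,\bbF[[t]]$. So the
polynomial $w$ vanishes at infinity. Therefore $w=0$ and $\omega(X)=w(0)=0$.

For the last assertion, let $z_2$ be given by~\eqref{eq.z} for $X$. It is
analytic on $D$, and at $s=0$ we have
\[
\tr(Y\,\partial_2X)=\tr(Y[z_2,X])=-\tr(z_2[Y,X])=-\tr(z_2\,\partial_1X)
=\omega(X)=0.\qedhere
\]
\end{proof}

\subsection{Completeness of the shifted invariants}\label{ss.2.3}

We return to the notation of subsection~\ref{ss.2.1}. The next theorem is
\cite[Theorem~2.6]{My14} with its hypothesis removed.

\begin{theorem}\label{th.main}
For every $a\in\fg$ with $\sigma(a)=-a$, the set $\cF$ is complete involutive
in $\cA$. If $\cH$ is any complete involutive subset of $\cC$, then
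$\cH\cup\cF$ is complete involutive in $\cE(T(\tilde G/\tilde K))$ and consists
of integrals of each $H_{a,b}$. In particular, the flows of all $H_{a,b}$,
including the geodesic flow of the normal metric on $\tilde G/\tilde K$, are
completely integrable with analytic integrals polynomial in momenta.
\end{theorem}

\begin{proof}
Let $V_x\subset\tilde\fm(x)$ be the span of the gradients $\nabla f(x)$,
$f\in\cF$. It is isotropic by Lemma~\ref{le.inv}. Its dimension takes its
maximal value $d$ on a nonempty Zariski open subset of $\tilde\fm$. Fix $x_0$
in this subset. We show that $V_{x_0}$ is maximal isotropic in
$\tilde\fm(x_0)$.

Choose $f_1,\dots,f_d\in\cF$ independent at $x_0$. In a small neighborhood of
$x_0$, their level set through $x_0$ is a connected submanifold
$\Sigma\subset\tilde\fm$, and $T_{x_0}\Sigma$ is the orthogonal complement of
$V_{x_0}$ in $\tilde\fm$. Along $\Sigma$ the gradients of $f_1,\dots,f_d$ span
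$V_x$, by the maximality of $d$. Hence every function in $\cF$ is constant on
$\Sigma$.

Let $y\in\tilde\fm(x_0)$ satisfy $B_{x_0}(y,V_{x_0})=0$. Then $[y,x_0]$ lies in
$\tilde\fm$ and is orthogonal to $V_{x_0}$, so $[y,x_0]\in T_{x_0}\Sigma$. Take
any $v\in T_{x_0}\Sigma$, and choose an analytic map $x:D\to\Sigma$ with
\[
x(0)=x_0,\qquad \partial_1x(0)=[y,x_0],\qquad \partial_2x(0)=v .
\]
Let $\rho$ be the adjoint representation of $\fg$ on one of its simple ideals,
written in an orthonormal basis. Put
\[
A=\rho(a),\qquad X(s)=\rho(x(s)),\qquad Z(s)=-\rho\bigl(\ad_a^{-1}x(s)\bigr).
\]
Then $A$ and $X$ are real skew-symmetric, and $X=[Z,A]$. The coefficients of
the characteristic polynomial of $X(s)+\lambda A$ are values of functions from
$\cF$ at $x(s)$, so they do not depend on $s$. Proposition~\ref{pr.pencil} with
$Y=\rho(y)$ gives
\[
\tr\bigl(\rho(y)\rho(v)\bigr)=0 .
\]
The simple ideals and the center of $\fg$ are mutually orthogonal, and on each
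simple ideal $\langle\cdot,\cdot\rangle$ is proportional to the Killing form.
Since $v\in\fm\subset[\fg,\fg]$, we conclude that $\langle y,v\rangle=0$. Thus
$y$ is orthogonal to $T_{x_0}\Sigma$, which means that $y\in V_{x_0}$.

By~(a), $\cF$ is complete involutive in $\cA$. The remaining assertions follow
from Lemmas~\ref{le.union} and~\ref{le.inv}, Noether's theorem, and~(b).
\end{proof}

\subsection{The spaces $SO(n)/\bigl(SO(n_1)\times\cdots\times SO(n_p)\bigr)$}
\label{ss.2.4}

Let $G=U(n)$, let $\langle u,v\rangle=-\tr(uv)$, and let $\sigma$ be complex
conjugation, so that $\tilde G=SO(n)$. Take for $a$ a diagonal matrix with
distinct imaginary eigenvalues of multiplicities $n_1,\dots,n_p$. The identity
component of $\tilde G\cap K$ is $SO(n_1)\times\cdots\times SO(n_p)$. The
functions in $\cF$ are polynomials in the Manakov integrals
$i^k\tr(x+\lambda a)^k$. As a special case of Theorem~\ref{th.main} we obtain
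the result of~\cite{DGJ09} and~\cite[Theorem~2.12]{My14}.

\begin{theorem}\label{th.so}
Let $n=n_1+\cdots+n_p$ be any partition, $\tilde G=SO(n)$ and
$\tilde K=SO(n_1)\times\cdots\times SO(n_p)$. Then $\cF$ is complete involutive
in $\cA$, and $\cH\cup\cF$ is complete involutive in
$\cE(T(\tilde G/\tilde K))$. The flow of every $H_{a,b}$ is completely
integrable with the integrals $\cH\cup\cF$.
\end{theorem}

\begin{remark}
Take $G=G_0\times G_0$, let $\sigma$ interchange the factors, and put
$a=(a_0,-a_0)$. Then $\tilde G/\tilde K$ is the adjoint orbit of $a_0$. So
Theorem~\ref{th.main} also reproves the completeness theorem
of~\cite{BJ04,MP04}, which is an ingredient of the proof in~\cite{My14}.
\end{remark}

\begin{remark}
Our argument bypasses the Kronecker condition and does not decide when it
holds. The condition can fail. For $G=U(2n)$ and $\tilde G=Sp(n)$ the suborbits
are the quaternionic flag manifolds
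$Sp(n)/\bigl(Sp(n_1)\times\cdots\times Sp(n_p)\bigr)$. If all $n_j=1$ and
$n\geqslant3$, then $(1-\sigma)\fk$ is the center of
$\fk=\mathfrak u(2)\oplus\cdots\oplus\mathfrak u(2)$ and contains no regular
element of $\fk$. By~\cite[Proposition~2.10]{My14}, the hypothesis
of~\cite[Theorem~2.6]{My14} is then not satisfied, while
Theorem~\ref{th.main} applies.
\end{remark}

\end{document}
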